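# Exact Wasserstein asymptotics for empirical measures of SPDEs and of Wiener measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact almost sure asymptotics of the Wasserstein distance between the empirical measure of an ergodic SPDE and its invariant measure. The rate is a power of $\log t$, and the constant is explicit. The result covers the gradient equations of F.-Y. Wang, whose upper and lower bounds had different exponents. It also covers the heat equation with multiplicative white noise, the two-dimensional Navier–Stokes equations and the dynamical $\Phi^4_3$ model. The proof reduces the problem, for any polynomially mixing process, to a deterministic capacity-constrained transport problem. The same reduction gives the exact constant for laws of Itô processes in $L^2[0,1]$, and proves the conjectured existence of a limiting constant for Wiener measure in the uniform norm.

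## 1. Introduction

Let $X$ be an ergodic process with invariant law $\mu$, and let $\mu_t=\frac1t\int_0^t\delta_{X_s}\,ds$. We study the Wasserstein distance $W_p(\mu_t,\mu)$ as $t\to\infty$, for $1\le p<\infty$.

### 1.1 Previous results

For diffusions on closed manifolds, the exact asymptotics of $\mathbb EW_2^2$ are known in dimensions $d\le3$ (Wang–Zhu) and $d=4$ (Trevisan–Wang–Zhu); see the survey [25].

Wang [24] began the infinite-dimensional theory with the equation
$$dX_t=(\nabla V(X_t)-AX_t)\,dt+\sqrt2\,dW_t \tag{1.1}$$
on a Hilbert space. If $A$ has eigenvalues $\lambda_i\asymp i^b$ with $b>1$, and $V$ grows at most linearly, he proved
$$(\log t)^{1-b}\lesssim \mathbb E^\mu W_2(\mu_t,\mu)^2\lesssim(\log t)^{1/b-1}. \tag{1.2}$$
(The arXiv version states the lower exponent as $1-b\wedge3$. For $b>3$ this contradicts Theorem C below. Part (b) of the proof of his Example 3.1 gives (1.2).)

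For $n$ independent samples, the order of magnitude is known in several settings:

- Gaussian measures (Boissard–Le Gouic [2]);
- classes defined by ellipsoidal moment conditions (Lei [15]);
- Itô processes (He–Yuan [11]).

For Wiener measure in the uniform norm, Coste [3] bounds $\sqrt{\log n}\,W_p$ between two constants that differ by a factor of four, and conjectures that it converges.

Exact constants are known for optimal quantization [5, 7, 16], where points and weights are chosen freely. To my knowledge, none was known for empirical measures in any of the infinite-dimensional models above.

### 1.2 Two general theorems

Throughout, $\mu$ is a probability measure with moments of all orders on a separable Banach space with norm $|\cdot|$. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable or vector, and $\tilde W_1$ for the transport distance with cost $|x-y|\wedge1$. Constants $c,C>0$ may change from line to line.

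We say that a progressively measurable process $(X_t,\mathcal F_t)$ **samples $\mu$** if:

- **(E1)** $\sup_{t\ge0}\|X_t\|_q<\infty$ for every $q<\infty$;
- **(E2)** $\mathbb E[|X_{t+h}-X_t|\wedge1]\le C(h^c+t^{-c})$ for $t\ge1$ and $0<h\le1$;
- **(E3)** $\mathbb E\,\tilde W_1(\mathrm{Law}(X_{t+T}\mid\mathcal F_t),\mu)\le CT^{-c}$ for $t,T\ge1$.

Neither stationarity, reversibility nor the Markov property is required. For $R\ge0$ define
$$S_p(\mu,R)=\inf\Big\{\Big(\int|x-y|^p\,d\Lambda\Big)^{1/p}:\ \Lambda\text{ has both marginals }\mu,\ \ \Lambda\le e^R\mu\otimes\mu\Big\}.$$
This is a capacity-constrained transport problem in the sense of Korman and McCann [12].

**Theorem A.** *Let $X$ sample $\mu$, and let $\delta\in(0,1)$. There is $c>0$ such that almost surely, for all large $t$,*
$$S_p(\mu,(1+\delta)\log t)-t^{-c}\le W_p(\mu_t,\mu)\le S_p(\mu,(1-\delta)\log t)+t^{-c}.$$
*The upper bound also holds for $\|W_p(\mu_t,\mu)\|_p$. The same statements hold for the empirical measure $\mu_n$ of an i.i.d. sample, with $t=n$.*

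Now let the space be a Hilbert space $H$. For $b>1$ set
$$\beta=\frac{b-1}2,\qquad J_b=\int_0^1\Big(\frac r{1-r^2}\Big)^{1-1/b}dr=\tfrac12\mathrm B\Big(1-\frac1{2b},\frac1b\Big),\qquad K_b=\Big(\frac{2J_b^{\,b}}{b-1}\Big)^{1/2}.$$
A centred Gaussian vector has *amplitude* $a>0$ if its covariance eigenvalues satisfy $c_i\sim a^2i^{-b}$. For a random vector $Y$ put
$$[Y]_q=\limsup_{n\to\infty}\ n^\beta\inf_{\dim F\le n}\|\operatorname{dist}(Y,F)\|_q,$$
where $F$ runs over deterministic subspaces.

**Definition.** The measure $\mu$ is *locally Gaussian* with index $b$ and Borel amplitude $a:H\to[0,\infty)$ if the following holds for all $q<\infty$ and $\eta>0$. Some probability space carries $X\sim\mu$, centred Gaussian vectors $Z_1,\dots,Z_L$ with amplitudes $a_1,\dots,a_L$, and a random index $\ell$, such that
$$[X-Z_\ell]_q<\eta,\qquad\|a(X)-a_\ell\|_q<\eta .$$

The joint law of these objects is arbitrary, and no absolute continuity is assumed.

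**Theorem B.** *If $\mu$ is locally Gaussian, then $R^\beta S_p(\mu,R)\to K_b\|a\|_{L^p(\mu)}$ as $R\to\infty$. Consequently, for every process that samples $\mu$, and for i.i.d. samples,*
$$\lim_{t\to\infty}(\log t)^{(b-1)/2}\,W_p(\mu_t,\mu)=K_b\|a\|_{L^p(\mu)}$$
*almost surely and in every $L^q$, $q<\infty$.*

In contrast with finite dimensions, the constant depends only on $\mu$ and not on the dynamics.

### 1.3 Wang's equation

Let $\gamma$ be a centred Gaussian measure with infinitely many nonzero covariance eigenvalues $c_i$. For $\theta>0$ define $\rho_i\in(0,1)$, $I$ and $m$ by
$$\frac{\rho_i}{1-\rho_i^2}=\frac{c_i}\theta,\qquad I(\theta)=-\frac12\sum_i\log(1-\rho_i^2),\qquad m(\theta)=\sum_i\frac{\rho_i}{1+\rho_i}.$$
The function $I$ decreases continuously from $\infty$ to $0$. Put
$$D(R)=2\sum_ic_i(1-\rho_i)=2\theta m(\theta),\qquad\text{where } I(\theta)=R. \tag{1.3}$$

**Theorem C.** *Consider (1.1) under Wang's hypotheses: $A$ is self-adjoint with discrete spectrum $\lambda_i>0$, $\sum\lambda_i^{-\varsigma}<\infty$ for some $\varsigma\in(0,1)$, $\nabla V$ is Lipschitz, and $V(x)=o(|x|^2)$ as $|x|\to\infty$. Define $D$ with $c_i=1/\lambda_i$. For every initial point and every $\delta\in(0,1)$, almost surely for large $t$,*
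$$(1-\delta)D((1+\delta)\log t)\le W_p(\mu_t,\mu)^2\le(1+\delta)D((1-\delta)\log t).$$
*In particular, the following hold almost surely.*

1. *If $\lambda_i\asymp i^b$, then $W_p^2\sim D(\log t)\asymp(\log t)^{1-b}$.*
2. *If $\lambda_i\sim\lambda i^b$, then $(\log t)^{b-1}W_p^2\to K_b^2/\lambda$.*
3. *If $\log\lambda_i\sim i^r$, then $-\log W_p^2\sim\big(\frac{2(r+1)}r\log t\big)^{r/(r+1)}$.*

*In cases 1 and 2, $W_p^2/D(\log t)\to1$ also in every $L^q$.*

In case 3, the upper bound of [24] was $1/\log t$, up to powers of $\log\log t$.

### 1.4 Further models

Let $\varpi=2\int_0^1(1-x^4)^{-1/2}dx=2.622\ldots$ be the lemniscate constant. Then $J_2=\pi/\varpi$. Below, $\xi$ is space-time white noise and $W$ is a cylindrical Wiener process. In (a)–(c), $\mu$ is the unique invariant measure and the initial condition is deterministic.

**Theorem D.** *The following limits hold almost surely. In (a), (b) and (d) they also hold in every $L^q$.*

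**(a) Multiplicative noise.** *Let $\partial_tu=\partial_x^2u+f(u)+\sigma(u)\xi$ on $(0,1)$, with Dirichlet conditions and $u_0\in H=L^2(0,1)$. Assume that $f,\sigma$ are Lipschitz, that $0<\inf\sigma\le\sup\sigma<\infty$, and that $rf(r)\le C_0+C_1r^2$ with $C_1<\pi^2$. Then*
$$\sqrt{\log t}\;W_p(\mu_t,\mu)\to\frac1\varpi\Big(\int\Big(\int_0^1\sigma(u(x))\,dx\Big)^p\mu(du)\Big)^{1/p}.$$

**(b) Navier–Stokes.** *Let $H$ be the space of mean-zero, divergence-free $L^2$ fields on $(\mathbb R/2\pi\mathbb Z)^2$, with Stokes operator $A$ and convection term $B$. Let*
$$du+(\nu Au+B(u,u))\,dt=A^{-\alpha/2}dW,\qquad \nu>0,\ \alpha>2,\ u_0\in H\cap H^1.$$
*Then $(\log t)^\alpha W_p^2\to(\pi J_{1+\alpha})^{1+\alpha}/(\alpha\nu)$.*

**(c) The $\Phi^4_3$ model.** *Let $u$ solve the renormalized equation $\partial_tu=\Delta u-u^3+\infty\cdot u+\xi$ on $(\mathbb R/\mathbb Z)^3$. Use the norm $|(1-\Delta)^{-s/2}u|_{L^2}$ with $s>1/2$, and let $u_0\in C^{-1/2-\varepsilon}$ with $\varepsilon$ small. With $b=2(1+s)/3$,*
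$$(\log t)^{b-1}W_p^2\to\frac1{b-1}\Big(\frac{J_b}{6\pi^2}\Big)^b.$$

**(d) Itô processes.** *Let $\mu$ be the law in $L^2([0,1];\mathbb R^d)$ of $X_0+\int_0^\cdot v_s\,ds+\int_0^\cdot\sigma_s\,dB_s$, where $B$ is a Brownian motion and $v,\sigma$ are progressively measurable. Assume that $|X_0|+\int_0^1(|v_s|^2+|\sigma_s|^2)\,ds$ has all moments. For i.i.d. samples,*
$$\sqrt{\log n}\;W_p(\mu_n,\mu)\to\frac{\sqrt2}\varpi\,\Big\|\int_0^1\operatorname{tr}\sqrt{\sigma_s\sigma_s^{\mathsf T}}\,ds\Big\|_p .$$

In (c), $\mu$ is singular with respect to the free field [1]. For scalar Brownian motion, (d) gives $\sqrt2/\varpi$, whereas optimal quadratic quantization gives $\sqrt2/\pi$ [16].

The last theorem proves the conjecture in [3]. It does not give the constant in closed form.

**Theorem E.** *Let $\gamma$ be Wiener measure on $C([0,1];\mathbb R^d)$ with the uniform norm. There is $\kappa_d\in(0,\infty)$, independent of $p$, such that the i.i.d. empirical measures satisfy $\sqrt{\log n}\,W_p(\mu_n,\gamma)\to\kappa_d$ almost surely and in every $L^q$.*

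**Sources of ideas.** The upper bound in Lemma 2 is the soft-covering argument of information theory; see [22]. The function $D$ is the Gaussian distortion-rate function with prescribed output law; see [21]. The coupling with independent variables follows Dedecker and Prieur [4]. Lemma 3(iii) adapts the proof that Sinkhorn divergences are nonnegative [8]. Lemma 6 is a version of Carl's inequality for random vectors. Encoding the volatility first, at negligible cost, is an idea from Dereich's work on quantization [5].

## 2. Proof of Theorem A

We use measurable selection of optimal couplings, and the bound
$$W_p(\nu,\nu')^p\le2^{p-1}\int|x|^p\,d|\nu-\nu'|; \tag{2.1}$$
see [23, Corollary 5.22 and Theorem 6.15]. A *subcoupling* of $\mu$ is a measure on pairs whose two marginals are at most $\mu$.

**Lemma 1.** *Let $\Lambda_0\le e^R\mu\otimes\mu$ be a subcoupling of mass at least $1-\eta$, where $e^{-R}\le\eta\le1$. Then*
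$$S_p(\mu,R+1)^p\le\int|x-y|^p\,d\Lambda_0+2^p\sqrt{\eta\,\mu(|x|^{2p})}.$$

*Proof.* Scale $\Lambda_0$ down to mass $1-\eta$. Let $\chi,\chi'\le\mu$ be the missing parts of its marginals, and add $\chi\otimes\chi'/\eta$. The result is a coupling with density at most $2e^R$. The added cost is at most $2^{p-1}(\chi+\chi')(|x|^p)$. Apply Cauchy–Schwarz. ∎

**Lemma 2.** *Let $\nu=\frac1N\sum_{j=1}^N\delta_{\xi_j}$, where each $\xi_j$ has law $\mu$. Suppose that $\operatorname{Var}\nu(g)\le\mu(g^2)/n$ for all $g\in L^2(\mu)$. Then for $1\le T\le\sqrt n$,*
$$\big\|\big(W_p(\nu,\mu)-S_p(\mu,\log(n/T))\big)_+\big\|_p\le CT^{-1/(2p)},$$
$$\mathbb P\Big(W_p(\nu,\mu)^p<S_p(\mu,\log(NT)+1)^p-CT^{-1/4}\Big)\le1/T,$$
*where $C$ depends only on $\mu$ and $p$.*

*Proof.* Let $k(x,y)\,\mu\otimes\mu$ be any coupling with $k\le n/T$. Put
$$g(x)=\int|x-y|^pk(x,y)\,\mu(dy),\qquad h(y)=\int k(x,y)\,\nu(dx).$$
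Then $W_p(\nu,h\mu)^p\le\nu(g)$. Here $\mu(g)$ is the cost of the coupling, and $\mathbb E|\nu(g)-\mu(g)|\le Cn^{-1/2}$. Moreover
$$\mathbb E\,\mu((h-1)^2)\le\frac1n\iint k^2\,d\mu\,d\mu\le\frac1T .$$
So (2.1) gives $\mathbb EW_p(h\mu,\mu)^p\le CT^{-1/2}$. The triangle inequality and optimization over $k$ prove the first claim.

For the second claim, let $G$ be any event with $\mathbb P(G)\ge1/T$. An optimal coupling $\Lambda_\omega$ of $\mu$ and $\nu$ satisfies $\Lambda_\omega\le\mu\otimes\sum_j\delta_{\xi_j}$. Hence
$$\bar\Lambda:=\mathbb E[\Lambda_\omega\mid G]\le NT\,\mu\otimes\mu .$$
Its marginals are $\mu$ and $\bar h\mu:=\mathbb E[\nu\mid G]$. The variance bound gives $|\mu((\bar h-1)g)|^2\le(T/n)\mu(g^2)$ for every $g$. Therefore $\mu(|\bar h-1|)\le T^{-1/2}$.

It follows that $\bar\Lambda/(1\vee\bar h(y))$ is a subcoupling of mass at least $1-T^{-1/2}$. By Lemma 1,
$$S_p(\mu,\log(NT)+1)^p\le\mathbb E[W_p(\nu,\mu)^p\mid G]+CT^{-1/4}.$$
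The event in the statement violates this inequality, so its probability is less than $1/T$. ∎

**Proof of Theorem A.** For large $t$ put
$$T=\lceil t^{\delta/4}\rceil,\qquad n=\lfloor t/T\rfloor-2,\qquad N=nT^2,\qquad s_j=2T+j/T .$$
Enlarge the probability space by independent uniform variables $U_j$, $0\le j<N$. Using $U_j$, construct $\xi_j$ so that, given $\mathcal F_{s_j-T}$, the pair $(X_{s_j},\xi_j)$ is a $\tilde W_1$-optimal coupling of $\mathrm{Law}(X_{s_j}\mid\mathcal F_{s_j-T})$ and $\mu$.

Then $\xi_j$ is $\mathcal F_{s_j}\vee\sigma(U_j)$-measurable. It has law $\mu$ and is independent of $\mathcal F_{s_j-T}\vee\sigma(U_i:i\ne j)$. So each residue class of $j$ modulo $T^2$ is an i.i.d. sample of size $n$. By convexity of the variance, $\nu=\frac1N\sum\delta_{\xi_j}$ satisfies the hypothesis of Lemma 2.

For $s\in[s_j,s_{j+1}]$, (E2) and (E3) give $\mathbb E[|X_s-\xi_j|\wedge1]\le CT^{-c}$. Since $r^p\le(r\wedge1)^{1/2}(1+r)^p$, (E1) gives $\mathbb E|X_s-\xi_j|^p\le CT^{-c/2}$. The interval $[s_0,s_N]$ omits a part of $[0,t]$ of length at most $3T$. With (2.1), we obtain
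$$\mathbb EW_p(\mu_t,\nu)^p\le C(T^{-c/2}+T/t).$$

Lemma 2 now gives the asserted $L^p$ bound. With Markov's inequality, it also gives the two-sided bound for each fixed large $t$, with probability at least $1-t^{-c}$.

Apply this with $\delta/2$ at the times $t_i=i^M$, where the integer $M$ is large enough for Borel–Cantelli. By (2.1) and (E1),
$$\Big\|\sup_{t_i\le t\le t_{i+1}}W_p(\mu_t,\mu_{t_i})^p\Big\|_4\le C/i .$$
So this supremum is eventually at most $i^{-1/2}$, almost surely. Since $S_p$ is monotone in $R$, the theorem follows.

For i.i.d. samples, take $\nu=\mu_n$ and $N=n$ directly. The last step uses only moment bounds and is unchanged. ∎

**Checking the hypotheses.** Suppose that $X$ is Markov, starts at $x$, and satisfies
$$\|P_T(y,\cdot)-\mu\|_{TV}\le U(y)e^{-cT}\quad(T\ge1),\qquad U(x)+\sup_{t\ge1}\mathbb EU(X_t)<\infty. \tag{2.2}$$
Then (E3) holds, and it is enough to check (E2) for the stationary process.

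Also, (E2) follows if some projections $\Pi_n$ satisfy, for $t\ge1$ and $h\le1$,
$$\|(1-\Pi_n)X_t\|_2\le Cn^{-c},\qquad\|\Pi_n(X_{t+h}-X_t)\|_2\le Cn^C\sqrt h . \tag{2.3}$$
To see this, take $n$ to be a small power of $1/h$.

## 3. Gaussian couplings

Fix $\gamma$ and $\theta$ as in §1.3, and write $x_i$ for the eigencoordinates of $x$. Let $\Gamma$ be the Gaussian coupling of $\gamma$ with itself under which the pairs $(x_i,y_i)$ are independent with correlations $\rho_i$. Put
$$\varphi(x)=\frac1{2\theta}\sum_i(1-\rho_i)x_i^2 .$$
Using $c_i(1-\rho_i^2)=\theta\rho_i$ in the bivariate normal density, we find
$$k(x,y):=\frac{d\Gamma}{d(\gamma\otimes\gamma)}=\exp\Big(I+\varphi(x)+\varphi(y)-\frac{|x-y|^2}{2\theta}\Big). \tag{3.1}$$
The passage to infinitely many coordinates is valid because the finite products form a martingale with second moments at most $e^{2I}$.

**Lemma 3.**

*(i) If $Q$ is any of $2\varphi(x)$, $2\varphi(y)$ and $|x-y|^2/(2\theta)$, then for all $\varepsilon>0$,*
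$$\Gamma(|Q-m|>\varepsilon m)\le2e^{-(\varepsilon\wedge\varepsilon^2)m/8}.$$

*(ii) For $0<\varepsilon\le1$, we have $\Gamma(k>e^{(1+\varepsilon)I})\le e^{-\varepsilon^2I/4}$.*

*(iii) Let $\gamma'$ be a second such Gaussian measure, with $I',\varphi'$ defined using the same $\theta$. For every $v\in H$,*
$$\iint\exp\Big(\frac{I+I'}2+\varphi(x)+\varphi'(y)-\frac{|x-y+v|^2}{2\theta}\Big)\gamma(dx)\gamma'(dy)\le1 .$$

*Proof.* Let $g_i,g_i'$ denote independent standard normals.

(i) Each $Q$ has the law of $\sum w_ig_i^2$, with $w_i=\rho_i/(1+\rho_i)\le1/2$. Apply the weighted chi-square bounds of [14, Lemma 1], using $\sum w_i^2\le m/2$.

(ii) In the coordinates $x_i\pm y_i$, we have $\log k=I+\frac12\sum\rho_i(g_i'^2-g_i^2)$ under $\Gamma$. For $0\le u\le1$, convexity gives $-\log(1-u^2\rho^2)\le-u^2\log(1-\rho^2)$. Hence
$$\int k^u\,d\Gamma=e^{uI}\prod_i(1-u^2\rho_i^2)^{-1/2}\le e^{(u+u^2)I}.$$
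Apply Markov's inequality with $u=\varepsilon/2$.

(iii) The kernel $e^{-|x-y|^2/(2\theta)}$ is positive definite. It therefore defines a translation-invariant semi-inner product on finite signed measures. By (3.1), the finite measures $e^{I/2+\varphi}\gamma$ and $e^{I'/2+\varphi'}\gamma'$ have norm one. Translate the first by $v$ and apply Cauchy–Schwarz. ∎

The next lemma transfers $\Gamma$ to a measure with an arbitrary, possibly very irregular, density.

**Lemma 4.** *Every probability measure $\nu=h\gamma$ has a coupling $\Lambda$ with itself with the following property. For each $s\ge0$ there is $\Lambda_s\le\Lambda$, of mass at least $1-e^{-s}$, such that*
$$\Lambda_s\le e^sh(x)h(y)\,\Gamma=e^sk\;\nu\otimes\nu .$$

*Proof.* Let $z\sim\gamma$. Given $z$, let $x$ and $y$ be independent, each with independent coordinates of law $N(\sqrt{\rho_i}\,z_i,(1-\rho_i)c_i)$. Then $(x,y)\sim\Gamma$.

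Put $\bar h(z)=\mathbb E[h(x)\mid z]$. Reweight the law of $(x,z,y)$ by $h(x)h(y)/\bar h(z)$, with $0/0=0$. Under the new law, $x$ and $y$ have law $\nu$, and $z$ has law $\bar h\gamma$. So the event $\{\bar h(z)<e^{-s}\}$ has probability at most $e^{-s}$. Let $\Lambda$ be the new law of $(x,y)$, and obtain $\Lambda_s$ by deleting this event. ∎

**Lemma 5.** *If $c_i\sim a^2i^{-b}$, then as $\theta\to0$,*
$$I\sim J_b(a^2/\theta)^{1/b},\qquad m\sim I/(b-1).$$
*Consequently $D(R)\sim K_b^2a^2R^{1-b}$.*

*Proof.* Let $\rho(x)$ be the inverse of $x(r)=((1-r^2)/r)^{1/b}$. Then $\rho_i=\rho((\theta/c_i)^{1/b})$. Up to arbitrarily small relative errors and finitely many terms of size $O(\log\frac1\theta)$, the sums $I$ and $m$ sample decreasing integrable functions at spacing $(\theta/a^2)^{1/b}$. By Fubini, the corresponding integrals are
$$\int_0^\infty-\tfrac12\log(1-\rho(x)^2)\,dx=\int_0^1\frac{r\,x(r)}{1-r^2}\,dr=J_b,$$
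$$\int_0^\infty\frac{\rho(x)}{1+\rho(x)}\,dx=\int_0^\infty\frac{1-\rho(x)}{x^b}\,dx=\int_0^1\frac{x(r)^{1-b}}{b-1}\,dr=\frac{J_b}{b-1}.$$
Substituting into (1.3) gives the last claim. ∎

## 4. Proof of Theorem C

**The process samples $\mu$.** Wang [24, §2] proves the following facts:

- $P_t$ has a symmetric kernel $p_t$ with respect to $\mu$, and a spectral gap.
- $U(y)=\|p_1(y,\cdot)\|_{L^2(\mu)}$ is finite everywhere and belongs to $L^2(\mu)$.
- $\mathbb E^\mu|X_h-X_0|^2\le C\sum_i(1-e^{-2\lambda_ih})/\lambda_i$, which is $O(h^{1-\varsigma})$.

For $t\ge1$, the density of $X_t$ has $L^2(\mu)$ norm at most $U(x)$. This gives (2.2), and also (E1) for $t\ge1$. The moment bounds on $[0,1]$ are standard for Lipschitz drifts. So $X$ samples $\mu$.

By Fernique's theorem, $\mu=h\gamma$ with $\gamma=N(0,A^{-1})$ and $h\in L^2(\gamma)$.

Let $R=I(\theta)\to\infty$. Each $\rho_i$ tends to $1$, so $m\to\infty$. Also $1-\rho_i^2\le\theta/c_i$ for every $i$, so $\log(1/\theta)=o(R)$. Thus $D(R)=e^{-o(R)}$, and errors of size $e^{-cR}$ are negligible.

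**Lower bound.** Let $\Lambda\le e^R\mu\otimes\mu$ be a coupling. Then
$$\int \frac{k(x,y)}{h(x)h(y)}\,d\Lambda\le e^R .$$
By (3.1) and Markov's inequality, with $\Lambda$-probability at least $1-e^{-\varepsilon m}$,
$$\frac{|x-y|^2}{2\theta}\ge\varphi(x)+\varphi(y)-\log h(x)-\log h(y)-\varepsilon m .$$
By Lemma 3(i) and $\mu\ll\gamma$, we have $\varphi/m\to1/2$ and $(\log h)/m\to0$ in $\mu$-probability. Hence $S_p(\mu,R)^2\ge(1-o(1))D(R)$.

**Upper bound.** Take $\Lambda$ from Lemma 4 with $\nu=\mu$. For every Borel set $G$,
$$\Lambda(G)\le e^{-s}+2\mu(h>e^s)+e^{3s}\Gamma(G)\le Ce^{-s}+e^{3s}\Gamma(G).$$
Optimizing in $s$ gives $\Lambda(G)\le C\Gamma(G)^{1/4}$. Integrating the tail bound of Lemma 3(i), we get
$$\int|x-y|^p\,d\Lambda\le(1+o(1))D(R)^{p/2}.$$

Restrict $\Lambda_{\varepsilon R}$ to $\{k\le e^{(1+\varepsilon)R}\}$. The result has density at most $e^{(1+2\varepsilon)R}$. By Lemma 3(ii), its missing mass is exponentially small in $R$. Lemma 1 then gives
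$$S_p(\mu,(1+3\varepsilon)R)^2\le(1+o(1))D(R).$$
With Theorem A, this proves the main assertion.

**The three cases.** Each $\rho_i$ minimizes $2c_i(1-\rho)-\theta\log(1-\rho^2)$. Therefore
$$D((1+\delta)R)\ge D(R)-2\theta\delta R=(1-\delta R/m)D(R).$$

If $\lambda_i\asymp i^b$, Lemma 5 and monotonicity in the $c_i$ give $m\asymp R\asymp\theta^{-1/b}$. Letting $\delta\to0$ proves case 1, and Lemma 5 then gives case 2. For $q\ge p$, Theorem A gives $\|W_p\|_q\le\|W_q\|_q\le C\sqrt{D(\log t)}$. This yields convergence in every $L^q$.

In case 3, put $L=\log(1/\theta)$. Both $m$ and $|I-\frac12\sum(L-\log\lambda_i)_+|$ are at most $C\sum_i1\wedge(c_i/\theta)=O(L^{1/r})$. Thus $I\sim\frac r{2(r+1)}L^{1+1/r}$ and $-\log D\sim L$. This proves case 3. ∎

## 5. Proof of Theorem B

**Lemma 6.** *Let $Y\in L^{2p}$ with $[Y]_{2p}<\eta$. For all large $R$ there is a set $\mathcal A\subset H$ with $|\mathcal A|\le e^R$ and $\|\operatorname{dist}(Y,\mathcal A)\|_p\le C_\beta\eta R^{-\beta}$.*

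*Proof.* First let $V$ take values in a $d$-dimensional space, with $\|V\|_{2p}\le v$, and let $\lambda\ge1$. The ball of radius $\lambda v$ has a $(v/\lambda)$-net that contains $0$ and has at most $(3\lambda^2)^d$ points. Since $\|V1_{|V|>\lambda v}\|_p\le v/\lambda$, this net approximates $V$ within $2v/\lambda$ in $L^p$.

Now choose projections $\Pi_j$ of rank at most $2^j$ with $\|Y-\Pi_jY\|_{2p}\le\eta2^{-j\beta}$ for $j\ge j_0$. Write
$$\Pi_MY=\Pi_{j_0}Y+\sum_{j_0<j\le M}(\Pi_j-\Pi_{j-1})Y .$$
Approximate the term with index $j$ as above, with $\lambda_j=2^{(\beta+1)(M-j)}$, and add the nets. The logarithm of the cardinality is at most
$$\sum_{j\le M}2^{j+1}\log(3\lambda_j^2)\le C_\beta2^M.$$
The error is at most $C_\beta\eta2^{-M\beta}+O(2^{-M(\beta+1)})$. Take the largest $M$ for which the cardinality bound is at most $e^R$. ∎

Fix $\varepsilon\in(0,1/2)$ and put $\delta=\varepsilon^2/(100b)$. Apply the definition of local Gaussianity with $q=2p$ and a sufficiently small $\eta\le\varepsilon$. Then apply Lemma 6 with $\delta R$ in place of $R$. For large $R$ we obtain
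$$X=Z_\ell+\hat Y+\mathcal E,\qquad\hat Y\in\mathcal A,\qquad|\mathcal A|\le e^{\delta R},\qquad\|\mathcal E\|_p\le\varepsilon R^{-\beta}. \tag{5.1}$$
The finite list $Z_1,\dots,Z_L$ and the index $\ell$ do not depend on $R$. A subscript $l$ refers to the law $\gamma_l$ of $Z_l$.

**Upper bound.** Partition the probability space $\Omega$ according to the value of $(\ell,\hat Y)$. Put $s=2\delta R$, and discard the cells of probability less than $e^{-s}$. Their total probability is at most $Le^{-\delta R}$.

Let $G$ be a remaining cell, on which $\ell=l$. Then $\nu=\mathrm{Law}(Z_l\mid G)\le e^s\gamma_l$. Choose $\theta$ with $I_l(\theta)=R$. By Lemma 5, $m_l\ge R/b$ for large $R$. Restrict the measure $\Lambda_s$ of Lemma 4 to
$$\{k\le e^{(1+\varepsilon)R},\ \ |x-y|^2\le(1+\varepsilon)D_l(R)\}.$$
This is a subcoupling $\psi_G\,\nu\otimes\nu$ of $\nu$, with $\psi_G\le e^{s+(1+\varepsilon)R}$. Since $\Lambda_s\le e^{3s}\Gamma$, Lemma 3 bounds its missing mass by
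$$e^{-s}+e^{6\delta R}\big(e^{-\varepsilon^2R/4}+2e^{-\varepsilon^2R/(8b)}\big)\le e^{-cR}.$$

On $\Omega\times\Omega$, consider the measure whose density with respect to $\mathbb P\otimes\mathbb P$ is
$$\sum_G\frac{1_G(\omega)1_G(\omega')}{\mathbb P(G)}\,\psi_G\big(Z_\ell(\omega),Z_\ell(\omega')\big).$$
Its marginals are at most $\mathbb P$, its density is at most $e^{(1+\varepsilon+4\delta)R}$, and its missing mass is exponentially small. Under this measure, $\hat Y(\omega)=\hat Y(\omega')$.

Push it forward by $(X(\omega),X(\omega'))$. Lemma 1 and (5.1) give
$$S_p(\mu,(1+2\varepsilon)R)\le\big\|\sqrt{(1+\varepsilon)D_\ell(R)}\big\|_p+2\varepsilon R^{-\beta}+e^{-cR}.$$
Apply Lemma 5 and let $\varepsilon\to0$. This yields $\limsup R^\beta S_p(\mu,R)\le K_b\|a\|_{L^p(\mu)}$.

**Lower bound.** Let $\psi\,\mu\otimes\mu$ be a coupling with $\psi\le e^R$ that attains $S_p(\mu,R)$ up to $e^{-R}$. Give $\Omega\times\Omega$ the law $\psi(X(\omega),X(\omega'))\,\mathbb P\otimes\mathbb P$, and use primes for functions of $\omega'$. Both marginals are $\mathbb P$. For all $l$ and $j$, the law of $(Z_l,Z_j')$ is at most $e^R\gamma_l\otimes\gamma_j$.

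Fix $l,j$ and choose $\theta$ with $I_l(\theta)+I_j(\theta)=2R$. Lemma 5 gives
$$\theta\ge(1-o(1))(a_l\wedge a_j)^2(J_b/R)^b,\qquad m_l+m_j\sim\frac{2R}{b-1}.$$
Apply Lemma 3(iii), Markov's inequality and a union bound over $\mathcal A\times\mathcal A$. With probability at least $1-e^{-\delta R}$, all $y,y'\in\mathcal A$ satisfy
$$\frac{|Z_l+y-Z_j'-y'|^2}{2\theta}\ge\varphi_l(Z_l)+\varphi_j(Z_j')-3\delta R .$$
By Lemma 3(i), $(\varphi_l(Z_l)+\varphi_j(Z_j'))/R\to1/(b-1)$ in probability. There are finitely many pairs $(l,j)$. So, with probability tending to one,
$$|Z_\ell+\hat Y-Z'_{\ell'}-\hat Y'|\ge(1-\varepsilon)K_b\,(a_\ell\wedge a_{\ell'})\,R^{-\beta}.$$
Since $a_\ell$ is bounded, (5.1) gives
$$R^\beta\|X-X'\|_p\ge(1-\varepsilon)K_b\|a_\ell\wedge a_{\ell'}\|_p-2\varepsilon-o(1).$$

The upper bound shows that $\|X-X'\|_p\to0$. Approximating $a$ in $L^p(\mu)$ by Lipschitz functions, we get $\|a(X)-a(X')\|_p\to0$. Hence
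$$\|a_\ell\wedge a_{\ell'}\|_p\ge\|a\|_{L^p(\mu)}-2\varepsilon-o(1).$$
Letting $\varepsilon\to0$ proves the lower bound.

Theorem A now gives the almost sure limit. For $q\ge p$ it also gives $\|W_p\|_q\le\|W_q\|_q=O((\log t)^{-\beta})$. Hence the limit holds in every $L^q$. ∎

## 6. Proof of Theorem D

In (a)–(c), $\Pi_n$ projects onto the first $n$ eigenfunctions $e_i$ of the linear operator, whose eigenvalues are $\lambda_i$.

### (a) Multiplicative noise

Here $A=-\partial_x^2$, $\lambda_i=\pi^2i^2$ and $|e_i|_\infty\le\sqrt2$. Multiplication by a function $h\in H$ therefore satisfies
$$\|(1-\Pi_n)e^{-sA}h\|_{HS}^2\le2|h|^2\sum_{i>n}e^{-2\lambda_is}.$$
By the Burkholder and Minkowski inequalities, for adapted $h_s$, $q\ge2$ and $n\ge0$,
$$\Big\|(1-\Pi_n)\int_0^te^{-(t-s)A}h_s\,dW_s\Big\|_q\le\frac{C_q}{\sqrt{n+1}}\sup_{s\le t}\|h_s\|_q . \tag{6.1}$$

**Sampling.** Let $M$ be the stochastic convolution with $h_s=\sigma(u_s)$. Its moments are bounded by (6.1). The difference $v=u-M$ satisfies
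$$\tfrac12\tfrac d{dt}|v|^2\le-(\pi^2-C_1)|v|^2+C_0+\operatorname{Lip}(f)|M||v| .$$
Hence $\|u_t\|_q\le e^{-ct}|u_0|+C_q$. This gives (E1), and shows that $|u|^2$ is a Lyapunov function. The mild formula and (6.1) give
$$\|(1-\Pi_n)u_t\|_2\le C(1+|u_0|)n^{-1/2}\qquad(t\ge1).$$
The second bound in (2.3) follows from the equation for $\Pi_nu$. So (E2) holds.

By Peszat and Zabczyk [20], $\|P_1(x,\cdot)-P_1(y,\cdot)\|_{TV}\le C|x-y|$, and $P_1(x,O)>0$ for every nonempty open set $O$. Thus $P_1(\cdot,O)$ is bounded below on compact sets. The tail bound above shows that the laws $P_1(x,\cdot)$ are tight for $x$ in any ball. So $P_2(\cdot,O)$ is bounded below on balls.

Taking $O$ of small diameter, we get $\|P_3(x,\cdot)-P_3(y,\cdot)\|_{TV}\le1-c$ for $x,y$ in any fixed ball. Harris' theorem [9, Theorem 1.5] now gives a unique invariant measure and (2.2), with $U=C(1+|\cdot|^2)$.

**Local Gaussianity.** Fix $q\ge2$ and $\eta>0$, and let $u$ be stationary. Let $Z$ be the stationary solution of $dZ=-AZ\,dt+dW$, driven by the same noise.

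Choose $\tau>0$ with $\sup_{s\le\tau}\|u_s-u_0\|_q\le\eta$. Choose smooth positive functions $g_1,\dots,g_L$ on $[0,1]$, and an index $\ell=\ell(u_0)$, with $\|\sigma(u_0)-g_\ell\|_q\le\eta$.

Testing the equation for $Z$ against $g_le_i$ gives
$$d(g_lZ)=(-A(g_lZ)+G^l)\,dt+g_l\,dW,\qquad\langle G^l,e_i\rangle=\langle Z,2g_l'e_i'+g_l''e_i\rangle .$$
In particular $|A^{-1/2}G^l|\le C_l|Z|$. Since $\ell$ is $\mathcal F_0$-measurable,
$$u_\tau-g_\ell Z_\tau=e^{-\tau A}(u_0-g_\ell Z_0)+\int_0^\tau e^{-(\tau-s)A}(f(u_s)-G^\ell_s)\,ds+\int_0^\tau e^{-(\tau-s)A}(\sigma(u_s)-g_\ell)\,dW_s .$$
Apply $1-\Pi_n$. The first two terms are $O(1/n)$ in $L^q$, because $\int_0^\infty\|(1-\Pi_n)A^{1/2}e^{-sA}\|\,ds\le C/n$. By (6.1), the last term is at most $C\eta n^{-1/2}$, with $C$ independent of $\eta$. Thus $[u_\tau-g_\ell Z_\tau]_q\le C\eta$, with $b=2$.

The Gaussian vector $g_lZ_\tau$ has covariance $\frac12g_lA^{-1}g_l$. Its eigenvalues are $1/(2\zeta_i)$, where $\zeta_i$ are the Dirichlet eigenvalues of $-\phi''=\zeta g_l^2\phi$. The classical Sturm–Liouville asymptotics give $\zeta_i\sim(\pi i/\int g_l)^2$. So its amplitude is $\int g_l/(\sqrt2\,\pi)$.

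Hence $\mu$ is locally Gaussian with $a(u)=\int_0^1\sigma(u(x))\,dx/(\sqrt2\,\pi)$. Since $K_2=\sqrt2\,\pi/\varpi$, Theorem B gives (a). ∎

### (b) Navier–Stokes

Here $\lambda_i\sim i/\pi$. Every mode is forced, and $\operatorname{tr}A^{1-\alpha}<\infty$. We use two facts from [13, Chapters 2 and 3]:

- All moments of $|u_t|_{H^1}$ are bounded in time, and they are finite under $\mu$.
- $\tilde W_1(P_T(y,\cdot),\mu)\le C(1+|y|^2)e^{-cT}$.

These give (E1) and (E3). Together with $|B(u,u)|_{H^{-1}}\le C|u|_{H^1}^2$, they also give (2.3).

For the stationary solution write $u_1=Z+Y$, where
$$Z=\int_0^1e^{-\nu(1-s)A}A^{-\alpha/2}\,dW_s,\qquad Y=e^{-\nu A}u_0-\int_0^1e^{-\nu(1-s)A}B(u_s,u_s)\,ds .$$
The covariance eigenvalues of $Z$ are asymptotic to $(\pi/i)^{1+\alpha}/(2\nu)$. In particular, $Z$ has all moments in $H^r$ for every $r<\alpha$.

Suppose that $\mu$ has all moments in $H^r$ for some $r\ge1$. The product estimate $|B(u,u)|_{H^{r-5/4}}\le C|u|_{H^r}^2$ and heat smoothing show that $Y$ has all moments in $H^{r+1/2}$.

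Start from $r=1$ and iterate. We find that $\mu$ has all moments in $H^{\alpha-1/4}$, and hence that $Y$ has all moments in $H^{\alpha+1/4}$. Thus $\|(1-\Pi_n)Y\|_q=o(n^{-\alpha/2})$. Theorem B applies with $L=1$, $b=1+\alpha$ and $a^2=\pi^{1+\alpha}/(2\nu)$. ∎

### (c) The $\Phi^4_3$ model

Let $Z$ be the stationary solution of $\partial_tZ=(\Delta-1)Z+\xi$. We use three known results.

1. The sup norm of $u_1-Z_1$ has all moments, uniformly in $u_0$ (Moinat–Weber [17, Theorem 2.1]; see also Mourrat–Weber [18]).
2. $\|P_T(y,\cdot)-\mu\|_{TV}\le Ce^{-cT}$, uniformly in $y$ (Hairer–Schönbauer [10]).
3. $P_t$ is symmetric in $L^2(\mu)$, and its Dirichlet form equals $\frac12\int|\nabla F|_{L^2}^2\,d\mu$ on smooth bounded cylinder functions $F$ (Zhu–Zhu [26]).

The eigenvalues of $1-\Delta$ satisfy $\lambda_i\sim(6\pi^2i)^{2/3}$. So the covariance eigenvalues of $Z_1$ in $H^{-s}$ are
$$\tfrac12\lambda_i^{-1-s}\sim\tfrac12(6\pi^2i)^{-b}.$$
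By result 1, $\|(1-\Pi_n)(u_1-Z_1)\|_q=O(n^{-s/3})$, whereas $\beta=s/3-1/6$. Taking $u_0\sim\mu$, we see that $\mu$ is locally Gaussian with $a^2=\frac12(6\pi^2)^{-b}$.

Result 1 and the Markov property also give (E1) for $t\ge1$, and the first bound in (2.3). Result 2 gives (2.2). Result 3 and the spectral theorem give
$$\mathbb E^\mu(F(u_h)-F(u_0))^2\le h\int|\nabla F|_{L^2}^2\,d\mu .$$
By truncation, $\mathbb E^\mu\langle u_h-u_0,e_i\rangle_{L^2}^2\le h$. So (2.3) holds for the stationary process.

Finally, replace $u_t$ by $0$ for $t<1$. The resulting process samples $\mu$. Since $u$ is almost surely bounded in $H^{-s}$ on $[0,1]$, the replacement changes $W_p$ by $O(t^{-1/p})$ almost surely. Apply Theorem B. ∎

### (d) Itô processes

Let $\Pi_n$ project onto the functions that are constant on each interval $[j/n,(j+1)/n)$. Its rank is $dn$. The drift contributes $O(1/n)$ to $\|(1-\Pi_n)X\|_q$.

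Subtract from $\int_0^\cdot h\,dB$ its value at the preceding grid point. The result is the $H$-valued stochastic integral $\int_0^1 1_{[s,\lceil ns\rceil/n)}\,h_s\,dB_s$. Burkholder's inequality gives
$$\Big\|(1-\Pi_n)\int_0^\cdot h\,dB\Big\|_q\le C_qn^{-1/2}\Big\|\Big(\int_0^1|h_s|^2ds\Big)^{1/2}\Big\|_q .$$

Approximate $\sigma$ within $\eta$ in $L^q(\Omega;L^2)$ by an elementary adapted process with finitely many values. Write this process as $g_\ell$, where $g_1,\dots,g_L$ are deterministic step functions. After a small constant perturbation, none of them is zero. With $Z_l=\int_0^\cdot g_l\,dB$, the estimate above gives $[X-Z_\ell]_q\le C\eta$.

Up to a finite-rank operator, the covariance of $Z_l$ is a direct sum of Brownian covariances. A step of length $\tau$ and a singular value $v$ of $g_l$ on that step contribute the eigenvalues $(v\tau/(\pi(i-\frac12)))^2$. Adding the eigenvalue counting functions gives
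$$a_l=\frac1\pi\int_0^1\operatorname{tr}\sqrt{g_lg_l^{\mathsf T}}\,ds .$$
This expression is Lipschitz in $g_l\in L^2$. Its value at $\sigma$ is a measurable function of the path $X$, because $\sigma\sigma^{\mathsf T}$ is the derivative of the quadratic variation. Apply Theorem B with $b=2$. ∎

## 7. Proof of Theorem E

Let $\gamma_T$ and $\gamma_T^\circ$ be the laws of Brownian motion and Brownian bridge on $[0,T]$. By scaling, $S_p(\gamma_T,R)=\sqrt T\,S_p(\gamma_1,R)$. Put
$$\kappa=\liminf_{T\to\infty}S_1(\gamma_T,T).$$
We have $S_p\ge S_1$. By Theorem A, it is enough to show that $0<\kappa<\infty$ and that $\limsup_TS_p(\gamma_T,T)\le\kappa$ for every $p$.

The plan is to extract one good coupling of Brownian bridges and then concatenate independent copies of it. We write $\operatorname{Ent}$ for relative entropy with respect to the relevant Wiener or bridge measure, or its square. Its standard properties can be found in [19].

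### Resampling

For a finite measure $\chi$ and a countable partition $\mathcal Q$, define
$$\chi^{\mathcal Q}=\sum_{Q\in\mathcal Q}\frac{\chi|_Q\otimes\chi|_Q}{\chi(Q)} .$$
This measure is symmetric and has marginals $\chi$. If $\chi\le\gamma$, its density with respect to $\gamma\otimes\gamma$ is at most $1/\chi(Q)$ on $Q\times Q$. We use two kinds of partition.

**Finite partitions.** For every $q$, the $n$-point $L^q$ quantization error of $\gamma_1$ is of order $(\log n)^{-1/2}$ [6, 7]. So some set of at most $e^{T/2}$ paths approximates $\gamma_T$ with $L^{2p}$ error $O(1)$.

Let $\Lambda_0\le e^R\gamma_T\otimes\gamma_T$ be a symmetric subcoupling, where $R\ge T$. Its two marginals have the same missing part $\chi$, of mass $\eta$. Add $\chi^{\mathcal Q}$ for the Voronoi partition of this set, omitting the cells with $\chi(Q)<e^{-T}$. The mass that is still missing is at most $e^{-T/2}$. Cauchy–Schwarz and Lemma 1 give
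$$S_p(\gamma_T,R+2)^p\le\int|x-y|^p\,d\Lambda_0+C\sqrt\eta+o(1)\qquad(T\to\infty). \tag{7.1}$$
Taking $\Lambda_0=0$ shows that $\kappa<\infty$. The quantization lower bound and Theorem A show that $\kappa>0$.

**Partitions of small diameter.** Fix $\varepsilon>0$ and an integer $L\ge1$. For a path on $[0,L]$ starting at $0$, let $N_j\ge1$ be the least integer that exceeds its $\frac13$-Hölder seminorm on $[j,j+1]$.

On this interval, record $N_j$. Also record the values of the path on the uniform grid with $\lceil(4N_j/\varepsilon)^3\rceil$ steps, rounded to the lattice $\frac\varepsilon{4\sqrt d}\mathbb Z^d$. Up to a null set, these records define a partition $\mathcal Q$ into sets of diameter at most $\varepsilon$.

Each rounded value has boundedly many possible successors. So there are code lengths $0\le\mathsf l(Q)\le C_\varepsilon\sum_jN_j^3$ with $\sum_Qe^{-\mathsf l(Q)}\le1$. Under both $\gamma_L$ and $\gamma_L^\circ$, we have $\|\mathsf l\|_2\le C_\varepsilon L$. If $\chi$ has mass $\eta$ and is dominated by either measure, then
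$$\sum_Q\chi(Q)\log\frac1{\chi(Q)}\le1+\int\mathsf l\,d\chi\le1+C_\varepsilon L\sqrt\eta . \tag{7.2}$$

Below, $\varepsilon$ is fixed, $r=\kappa+\varepsilon$, $K$ is a large integer, and $L=K^2$. Implied constants do not depend on $K$.

### Step 1: a typical block

By Markov's inequality, there is $c>0$ such that, for arbitrarily large $T$, some coupling of $\gamma_T$ with itself has density at most $e^T$ and gives mass at least $c$ to $\{|x-y|\le r\}$. Condition on this event. The joint entropy is then at most $T+\log(1/c)$, and each marginal entropy is at most $\log(1/c)$.

Choose uniformly one of the $\lfloor T/L\rfloor$ consecutive blocks of length $L$. Let $(\tilde x,\tilde y)$ be the increment paths on that block, and let $v$ be the value of $x-y$ at its start.

Relative entropy is convex, and it is superadditive for product reference measures. So, for a sufficiently large such $T$,
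$$\operatorname{Ent}(\tilde x,\tilde y)\le L+1,\qquad\operatorname{Ent}(\tilde x),\ \operatorname{Ent}(\tilde y)\le1/L .$$
Also $|v+\tilde x(s)-\tilde y(s)|\le r$ on $[0,L]$. Put $w=v+\tilde x(L)-\tilde y(L)$. Then $|v|,|w|\le r$.

### Step 2: closing the ends

Let $(z,z')$ and $(\bar z,\bar z')$ have law $\gamma_K^{\mathcal Q}$, independently of each other and of Step 1. Form two paths on $[0,L']$, where $L'=L+2K$, by concatenating the increments
$$\big(z(s)+vs/K,\ \ \tilde x,\ \ \bar z(s)-ws/K\big)\qquad\text{and}\qquad\big(z',\ \ \tilde y,\ \ \bar z'\big).$$
These paths stay within $r+2\varepsilon$ of each other, and their endpoints are within $2\varepsilon$.

Given $(\tilde x,\tilde y,v)$, each linear shift adds at most $r^2/(2K)$ to the entropy, by the Cameron–Martin formula. The chain rule, convexity and (7.2) therefore bound the joint entropy by $L+O(K)$, and each marginal entropy by $O(1/K)$.

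Subtract from each path the linear function with the same endpoints, and symmetrize the joint law. Neither operation increases these entropy bounds. We obtain a symmetric probability measure $\Lambda$, carried by $\{|x-y|\le r+4\varepsilon\}$, with marginals $h\gamma_{L'}^\circ$. Using Pinsker's inequality for the second estimate,
$$\operatorname{Ent}(\Lambda)\le L+O(K),\qquad\gamma_{L'}^\circ(|h-1|)=O(K^{-1/2}).$$

### Step 3: exact marginals

The measure $\Lambda_0=\Lambda/(1\vee h(x)\vee h(y))$ is a symmetric subcoupling of $\gamma_{L'}^\circ$. By symmetry, its two marginals have the same missing part $\chi$. The mass of $\chi$ is at most $\gamma_{L'}^\circ(|h-1|)$. Hence
$$\Lambda_*=\Lambda_0+\chi^{\mathcal Q}$$
is an exact symmetric coupling of two bridges, carried by $\{|x-y|\le r+4\varepsilon\}$.

For $u,u'\ge0$ we have
$$(u+u')\log(u+u')\le u\log_+u+u'\log_+u'+(u+u')\log2 .$$
Apply this to the densities of $\Lambda_0\le\Lambda$ and $\chi^{\mathcal Q}$, and use (7.2). We get
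$$\operatorname{Ent}(\Lambda_*)\le L+O(K)+O(L'K^{-1/4})=(1+o(1))L'\qquad(K\to\infty).$$

### Step 4: concatenation

Let $T=ML'$. Brownian motion on $[0,T]$ is the sum of $M$ independent bridges on consecutive blocks and an independent piecewise linear path through its values at multiples of $L'$.

Couple the bridges by independent copies of $\Lambda_*$. Independently, couple the piecewise linear paths by resampling, in the partition obtained by rounding their $M$ values to $\frac\varepsilon{4\sqrt d}\mathbb Z^d$. This gives a symmetric coupling of $\gamma_T$ with itself, under which
$$|x-y|\le r+5\varepsilon=\kappa+6\varepsilon .$$

The increments $n_j\in\mathbb Z^d$ of the rounded values can be coded with length
$$\mathsf l=\sum_{j=1}^M\big(C+2d\log(1+|n_j|)\big).$$
The log-density of the resampled part exceeds $\mathsf l+M$ with probability at most $e^{-M}$. By the law of large numbers, $\mathsf l\le C_\varepsilon M\log L'$ with probability tending to one as $M\to\infty$.

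Apply the law of large numbers to the bridges as well. With probability tending to one, the log-density of the whole coupling is at most
$$M\big(\operatorname{Ent}(\Lambda_*)+C_\varepsilon\log L'+2\big).$$
By Step 3, we can fix $K$ so large that this is at most $(1+\varepsilon)T$.

Restrict the coupling to the symmetric event where its density is at most $e^{(1+\varepsilon)T}$, and apply (7.1). We obtain
$$\limsup_{M\to\infty}S_p\big(\gamma_{ML'},(1+2\varepsilon)ML'\big)\le\kappa+6\varepsilon .$$
By scaling and monotonicity in $R$,
$$\limsup_{T\to\infty}S_p(\gamma_T,T)\le\sqrt{1+2\varepsilon}\,(\kappa+6\varepsilon).$$
Let $\varepsilon\to0$. Then $\sqrt R\,S_p(\gamma_1,R)\to\kappa$ for every $p$. As at the end of §5, Theorem A gives Theorem E with $\kappa_d=\kappa$. ∎
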